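\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bL}{\mathbf L}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\fe}{\mathfrak e}
\newcommand{\hS}{{\widehat\Sigma}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
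\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic position and scattering for the stable solitons of the generalized good Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $3\le p<5$ and every orbitally stable velocity, we prove that a soliton under a small localized perturbation splits, in the energy norm on the whole line and at a polynomial rate, into an exact traveling soliton and a dispersive wave. The wave is free, except for $f(u)=u^3$, where it carries an explicit logarithmic phase. For $f(u)=|u|^{p-1}u$ and $p\le3$, linear decay together with a free wave is impossible unless the solution is itself a soliton.
\end{abstract}

\section{Introduction}

Let $p>1$ and let $f(u)$ be either $|u|^{p-1}u$ or $|u|^p$. The generalized good Boussinesq equation for a real function $u$ on the line is
\[
\partial_t^2u-\partial_x^2u+\partial_x^2\big(\partial_x^2u+f(u)\big)=0 .
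\]
Its Hamiltonian form, for $\bu=(u_1,u_2)^\intercal$, is
\begin{equation}\label{eq:gB}
\partial_t\bu=\partial_x\sigma_1\nabla E(\bu),\qquad
\nabla E(\bu)=\binom{-\partial_x^2u_1+u_1-f(u_1)}{u_2},\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
Set $\cH^s=H^s(\R)\times H^{s-1}(\R)$. System \eqref{eq:gB} is locally well posed in $\cH^1$ and conserves
\[
E(\bu)=\tfrac12\|\bu\|_{\cH^1}^2-\int F(u_1)\,dx
\quad\text{and}\quad M(\bu)=\int u_1u_2\,dx,
\]
where $F'=f$ and $F(0)=0$; see \cite{Lin} and \cite[Theorem 1.1]{BCDM}. With $\widehat g(k)=(2\pi)^{-1/2}\int e^{-\im kx}g\,dx$, the group $U(t)$ of the equation with $f=0$ is diagonalized by
\begin{equation}\label{eq:diag}
z^\pm:=\tfrac12\big(z_1\mp(1-\partial_x^2)^{-1/2}z_2\big),\qquad
\widehat{(U(t)\bz)^\pm}=e^{\mp\im t\omega}\,\widehat{z^\pm},\qquad
\omega(k)=k\sqrt{1+k^2}.
\end{equation}
The solitons are the solutions $\bQ_c(x-ct-x_0)$, where $|c|<1$, $\gamma=\sqrt{1-c^2}$ and
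\[
\bQ_c=(Q_c,-cQ_c)^\intercal,\qquad
Q_c(x)=\Big(\frac{(p+1)\gamma^2}{2}\Big)^{\frac1{p-1}}
\operatorname{sech}^{\frac2{p-1}}\Big(\frac{p-1}2\gamma x\Big).
\]
The next result is due to Bona and Sachs \cite{BS}. For this formulation see \cite[Theorem 2.4]{MM}.

\begin{theorem}[Orbital stability]\label{thm:orb}
Let $1<p<5$ and $\frac{p-1}4<c^2<1$. There are $d_0,C_0>0$ such that a solution which starts at $\cH^1$ distance $d<d_0$ from the set of translates of $\bQ_c$ exists for all later times and stays within distance $C_0d$ of that set.
\end{theorem}

Bae, Cuccagna, Del Santo and Maeda \cite[Theorem 1.5]{BCDM} prove asymptotic stability in this whole range, extending Maul\'en and Mu\~noz \cite{MM}. They write $\bu=\bQ_{c(t)}(\cdot-D(t))+\bv$ and show that $c(t)$ has a limit $c_+$, that the energy of $\bv$ near the soliton is integrable in time, and that $v_1\to0$ near the soliton. Their theorem gives no rate, no limit for $D(t)-c_+t$, and no description of $\bv$ away from the soliton. We obtain all three for localized perturbations when $p\ge3$. For convenience the initial time is $t=1$.

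\begin{theorem}\label{thm:main}
Let $3\le p<5$ and $\frac{p-1}4<c_0^2<1$, and fix $\eta\in(0,\frac16]$ with $\eta\ge\frac{7-2p}6$. There exist $\epsilon_0,C,\delta>0$ such that the following holds. If
\begin{equation}\label{eq:data}
\bu(1)=\bQ_{c_0}+\bv_0,\qquad
\epsilon:=\|\bv_0\|_{\cH^3}+\|x\bv_0\|_{\cH^0}\le\epsilon_0,
\end{equation}
then $\bu(t)=\bQ_{c(t)}(\cdot-D(t))+\bv(t)$ with $c,D\in C^1([1,+\infty))$, and there are $c_+\in[c_0-C\epsilon,c_0+C\epsilon]$, $x_+\in\R$ and $\bV\in\cH^1$ such that for all $t\ge1$
\begin{align}
&|c(t)-c_+|\le C\epsilon^2t^{-2+2\eta},\qquad
|D(t)-c_+t-x_+|\le C\epsilon t^{-\frac12+\eta},\label{eq:m1}\\
&\|\bv(t)\|_{\cH^1(|x|<\theta t)}\le C_\theta\,\epsilon t^{-1+\eta}
\quad\text{for every }\theta\in(0,1),\label{eq:m2}\\
&|v_1(t,x)|\le C\epsilon t^{-\frac13}\big(1+t^{-\frac13}\big||x|-t\big|\big)^{-\frac14}
\quad\text{for every }x\in\R,\label{eq:m3}\\
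&\|\bu(t)-\bQ_{c_+}(\cdot-c_+t-x_+)-U(t)\bV(t)\|_{\cH^1}\le C\epsilon t^{-\delta}.\label{eq:m4}
\end{align}
Here $\bV(t)=\bV$ if $p>3$ or $f(u)=|u|^3$, while for $f(u)=u^3$
\begin{equation}\label{eq:m5}
\widehat{V^\pm}(t,k)=\widehat{V^\pm}(k)\,
\exp\Big(\pm\im\sign(k)\,\frac{3(1+k^2)}{2(3+2k^2)}\,|\widehat{V^\pm}(k)|^2\log t\Big).
\end{equation}
\end{theorem}

The value $\eta=\frac16$ is always admissible, and $\eta$ can be arbitrarily small if $p\ge\frac72$. Our second result shows that the threshold $p=3$ is sharp for the odd nonlinearity.

\begin{theorem}\label{thm:sharp}
Let $f(u)=|u|^{p-1}u$ with $1<p\le3$. Let $\bu\in C^0([1,+\infty),\cH^1)$ solve \eqref{eq:gB}, and suppose that
\[
\|\bu(t)-\bQ_{c_+}(\cdot-D(t))-U(t)\bV\|_{\cH^1}\to0
\quad\text{and}\quad D(t)/t\to c_+\quad\text{as }t\to+\infty,
\]
for some $\bV\in\cH^1$ and $\frac{p-1}4<c_+^2<1$. If $p>2$, suppose also that $\|u_1(t)\|_{L^\infty(|x|>\theta t)}=O(t^{-1/2})$ for every $\theta>1$. Then $\bu$ is a soliton.
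\end{theorem}

\begin{remark}
The last hypothesis follows from \eqref{eq:m1} and \eqref{eq:m3}. So for $f(u)=|u|^{p-1}u$ and $1<p<5$, the conclusions \eqref{eq:m1}--\eqref{eq:m4} with constant $\bV(t)$ hold for all small data \eqref{eq:data} exactly when $p>3$. For $f(u)=u^3$ the logarithm is present for every such solution other than a soliton.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} asks more of $p$ and of the data than \cite{BCDM}. Sobolev smallness alone does not produce dispersion, since for $p<5$ we have $\bQ_c\to0$ in every $\cH^s$ as $c\to1$. For KdV, the position need not converge under energy space perturbations \cite{MaMe}. We leave open whether $D(t)-c_+t$ converges for localized data when $p<3$, whether scattering persists below $p=3$ for $f(u)=|u|^p$, and whether $\cH^3$ can be replaced by $\cH^1$ in \eqref{eq:data}.
\end{remark}

Scattering of small solutions of \eqref{eq:gB} is studied, for larger powers, in \cite{Liu,CO}. The dynamics near the unstable standing wave is the subject of \cite{Mau,LWZ,LW}. For generalized KdV equations, convergence of the position goes back to Pego and Weinstein \cite{PW}. Scattering around a soliton was proved by Mizumachi \cite{Miz} and Tao \cite{Tao}, and in the cubic case by Germain, Pusateri and Rousset \cite{GPR}, whose theorem is the model for ours. For the Gross--Pitaevskii equation see \cite{GP}.

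Two tools of the KdV theory are missing here. One-sided weights do not separate the soliton from the radiation, which leaves in both directions; this is pointed out in \cite{BCDM}. Moreover \eqref{eq:gB} has no scaling symmetry, and the operators $J^\pm=x\mp t\omega'(-\im\partial_x)$, which commute with the free flow, obey no chain rule.

We deal with the second point by adding an explicit nonlinear term to $J^\pm v^\pm$. After this correction the nonlinearity is differentiated only by a vector field $t\partial_t+b\partial_x$, where $b/t$ is the phase velocity of the waves with group velocity $x/t$. For the first point we divide $J^\pm$ by the group velocity relative to the soliton, as in the time operator of \cite{AB}. Near the soliton the result is multiplication by $t$ plus a smoothing term. The linearized energy of the new unknown is then conserved up to small terms and a compact error. The RAGE theorem controls that error, so no resolvent estimate is needed.

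The absence of eigenvalues is proved as in \cite[Proposition 3.2]{BCDM}, with an identity of Martel \cite{Mar}. Pairing a weighted norm that grows like $t^{1/6}$ with a bounded Fourier norm is the scheme of Hayashi and Naumkin \cite{HN}. Our corrections are in the spirit of normal forms and modified energies \cite{Sh,HITW}. Section \ref{sec:prof} adapts the wave packet method of Ifrim and Tataru \cite{IT} and Harrop-Griffiths \cite{HG}, and Section \ref{sec:sharp} adapts the argument of Glassey \cite{Gl} and Barab \cite{Ba}.

\section{Notation}

\begin{notation}\label{not}
Until the end of \S\ref{sec:prof}, $p$, $c_0$, $\eta$ and $\bu$ are as in Theorem \ref{thm:main}.
\begin{enumerate}
\item We write $\jb x=\sqrt{1+x^2}$, $y=x/t$, $\|\cdot\|_r$ for the $L^r$ norm and $\jb{\cdot,\cdot}$ for the $L^2$ pairing. We fix an even $\chi\in C_c^\infty$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$.

\item We use constants $1\ll B\ll A$ and set $\epsilon_1=B\epsilon$, $\epsilon_2=A\epsilon$. The number $\epsilon_0$ is chosen last; in particular $\epsilon_2^3\le\epsilon^2$. Implicit constants may depend on $p,c_0,\eta$, but not on $A,B,\epsilon$ or time.

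\item On bounded sets $f''$ is Lipschitz and $|f^{(j)}(s)|\lesssim|s|^{p-j}$ for $j\le3$.

\item A symbol of order $r$ is a function with $|m^{(j)}(k)|\lesssim_j\jb k^{r-j}$ for all $j$. We use the same letter for the Fourier multiplier. It maps $\jb{x-x_0}^nH^s$ to $\jb{x-x_0}^nH^{s-r}$ for all $n\in\mathbb Z$, uniformly in $x_0$. If $r\le0$, then $m'\in H^1$, so the kernel of $m$ times $x$ is integrable and
\begin{equation}\label{eq:comm}
\|[m,g]\|_{L^2\to L^2}\lesssim\|g'\|_\infty .
\end{equation}

\item We set $\Lambda=\jb k$, $\nu=\omega'=2\Lambda-\Lambda^{-1}$ and $J^\sigma=x-\sigma t\nu$ for $\sigma=\pm$. Then $J^\sigma$ commutes with $\partial_t+\sigma\Lambda\partial_x$. By \eqref{eq:diag}, $z_1=z^++z^-$ and $z_2=-\Lambda(z^+-z^-)$.

\item For $k>0$ we have $\omega''=k(3+2k^2)\Lambda^{-3}\approx\min(k,1)$. We set $\Delta(t,k)=(t\omega''(k))^{-1/2}$ and $\tau(t,k)=t\min(k,1)^3$. Then
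\begin{equation}\label{eq:Delta}
\Delta\approx t^{-\frac13}\tau^{-\frac16},\qquad
t\Delta^3\approx\frac{\Delta}{\min(k,1)}\approx\tau^{-\frac12},\qquad
\frac k\Lambda\Delta^2\approx t^{-1}.
\end{equation}

\item The envelope of the radiation is
$\fe(t,x)=t^{-1/2}\big(t^{-1/3}+||y|-1|^{1/2}+||y|-1|\big)^{-1/2}$. It satisfies
\begin{equation}\label{eq:env}
\fe\le t^{-\frac13},\qquad \|\fe^p\|_2\lesssim t^{\frac16-\frac p3}\le t^{\eta-1}.
\end{equation}

\item With $D=D(t)$ the position of the soliton, the local norms are
\[
\|\bv\|_\Sigma=\|\jb{x-D}^{-1}\bv\|_{\cH^1},\qquad
\|\bv\|_\hS=\|\jb{x-D}^{-2}\bv\|_{\cH^0}\lesssim\|\bv\|_\Sigma .
\]

\item The reflection $(u_1,u_2)(x)\mapsto(u_1,-u_2)(-x)$ preserves \eqref{eq:gB}, changes the sign of $c$ and exchanges the components $\pm$. We use it to deduce estimates for $v^-$ from those for $v^+$.
\end{enumerate}
\end{notation}

\section{Linearization and modulation}

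Let $\xi_1=\bQ_c'$, $\xi_2=\partial_c\bQ_c$, $q(c)=M(\bQ_c)$ and
\[
\bL_c^0=\begin{pmatrix}\Lambda^2&c\\c&1\end{pmatrix},\qquad
\bL_c=\bL_c^0-\diag(f'(Q_c),0),\qquad
\mathcal L_{[c]}=\partial_x\sigma_1\bL_c .
\]
We have $\nabla E(\bQ_c)+c\sigma_1\bQ_c=0$, and $q(c)$ is a positive multiple of $-c\gamma^{\frac4{p-1}-1}$. Hence, for $c$ near $c_0$,
\begin{equation}\label{eq:ker}
\bL_c\xi_1=0,\qquad \bL_c\xi_2=-\sigma_1\bQ_c,\qquad q'(c)=\jb{\sigma_1\bQ_c,\xi_2}>0 .
\end{equation}
We also use the coercivity estimate behind Theorem \ref{thm:orb}, see \cite{GSS,BS} and \cite[Lemma 2.1]{MM}:
\begin{equation}\label{eq:coer}
\jb{\bL_c\bw,\bw}\gtrsim\|\bw\|_{\cH^1}^2\quad\text{on}\quad
\mathcal X_c:=\{\bw\in\cH^1:\jb{\bw,\xi_1}=\jb{\bw,\sigma_1\bQ_c}=0\}.
\end{equation}
By continuity it is uniform for $c$ near $c_0$. Define
\[
\widetilde{\mathcal L}_c\bw=\mathcal L_{[c]}\bw+\ell_c(\bw)\xi_1,\qquad
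\ell_c(\bw)=\|\xi_1\|_2^{-2}\jb{\bw,\bL_c\sigma_1\xi_1'} .
\]
On $\cH^1$ this is a bounded perturbation of $\partial_x\sigma_1\bL_c^0$, so it generates a group. By \eqref{eq:ker} the group preserves $\mathcal X_c$ and the form $\jb{\bL_c\cdot,\cdot}$. It is thus unitary for this form on the complexification of $\mathcal X_c$.

\begin{lemma}\label{lem:rage}
As $L\to+\infty$,
\[
\sup\Big\{\frac1L\int_0^L\|\jb x^{-2}e^{s\widetilde{\mathcal L}_{c_0}}\bw\|_{\cH^0}^2\,ds:\
\bw\in\mathcal X_{c_0},\ \|\bw\|_{\cH^1}\le1\Big\}\to0 .
\]
\end{lemma}

\begin{proof}
The RAGE theorem \cite[Theorem XI.115]{RS} says that, for a unitary group $W(s)$ without eigenvectors and a compact operator $K$, the mean $L^{-1}\int_0^L\|KW(s)w\|^2ds$ tends to zero uniformly in $\|w\|\le1$. As $\jb x^{-2}:\cH^1\to\cH^0$ is compact, we only have to exclude eigenvectors.

Let $c=c_0$ and $\widetilde{\mathcal L}_c\bw=\im\lambda\bw$ with $\lambda\in\R$ and $\bw$ in the complexification of $\mathcal X_c$. By elliptic regularity $\bw$ lies in every $\cH^s$. Put $(\psi_1,\psi_2)^\intercal=\bL_c\bw$ and $L_+=-\partial_x^2+\gamma^2-f'(Q_c)$. Applying $\bL_c$ to the equation gives
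\[
\im\lambda\psi_1=(L_++c^2)\psi_2'+c\psi_1',\qquad \im\lambda\psi_2=c\psi_2'+\psi_1'.
\]
The bounded function $\mu=-Q_c'/Q_c$ satisfies $\mu'=\frac{p-1}{p+1}Q_c^{p-1}>0$, $\mu''=-(p-1)\mu\mu'$ and $\mu^2=\gamma^2-\frac2{p-1}\mu'$. Integration by parts then yields Martel's identity
\[
\Re\int\mu\overline{\psi_2}L_+\psi_2'
=-\frac32\int\mu'\big(|\psi_2'|^2+(p\mu^2-\mu')|\psi_2|^2\big)
=-\frac32\int\mu'|\psi_2'+\mu\psi_2|^2 .
\]
Therefore
\[
0=\Re\int\mu\big(\im\lambda\psi_1\overline{\psi_2}+\psi_1\overline{\im\lambda\psi_2}\big)
=-\frac32\int\mu'|\psi_2'+\mu\psi_2|^2-\frac12\int\mu'|\psi_1+c\psi_2|^2 .
\]
So $\bL_c\bw$ is a multiple of $\sigma_1\bQ_c$. Then $\jb{\bL_c\bw,\bw}=0$, and $\bw=0$ by \eqref{eq:coer}.
\end{proof}

By Appendix \ref{app}, $\bu\in C^0_t\cH^3\cap C^1_t\cH^1$ and $x\bu\in C^0_t\cH^0$. Theorem \ref{thm:orb} and the implicit function theorem give $C^1$ functions $c(t),D(t)$ with $|D(1)|\lesssim\epsilon$ and
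\begin{equation}\label{eq:mod}
\bu=\bQ+\bv,\qquad \jb{\bv,\xi_1}=\jb{\bv,\sigma_1\bQ}=0,\qquad
\|\bv\|_{\cH^1}+|c-c_0|\lesssim\epsilon .
\end{equation}
Here and below $Q,\bQ,\xi_j,\bL,\bL^0$ are taken at $c=c(t)$ and centered at $D(t)$. The remainder $\bv$ is not translated. Set
\[
N=f(Q+v_1)-f(Q)-f'(Q)v_1,\qquad G=f(Q+v_1)-f(Q)-f(v_1).
\]
Then $|N|\lesssim v_1^2$ and $|G|+|G_x|\lesssim Q(|v_1|+|\partial_xv_1|)$. We need two forms of the equation:
\begin{align}
\partial_t\bv&=\partial_x\sigma_1\bL\bv-c\partial_x\bv-(0,N_x)^\intercal+(\dot D-c)\xi_1-\dot c\,\xi_2,\label{eq:v1}\\
\partial_t\bv&=\partial_x\sigma_1\nabla E(\bv)+\bS,\qquad
\bS:=-(0,G_x)^\intercal+(\dot D-c)\xi_1-\dot c\,\xi_2 .\label{eq:v2}
\end{align}
Differentiate the orthogonality conditions, using \eqref{eq:v1}, \eqref{eq:ker} and $\jb{\xi_1,\xi_2}=\jb{\xi_1,\sigma_1\bQ}=0$. The resulting linear system for $(\dot D-c,\dot c)$ has matrix $\diag(\|\xi_1\|_2^2,-q'(c))+O(\|\bv\|_\Sigma)$, and gives
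\begin{equation}\label{eq:par}
|\dot D-c-\ell_c(\bv(\cdot+D))|+|\dot c|\lesssim\|\bv\|_\Sigma^2,\qquad
|\dot D-c|+\|\jb{x-D}^n\bS\|_{\cH^1}\lesssim_n\|\bv\|_\Sigma .
\end{equation}
Fix $\theta_0\in(|c_0|,1)$. As $|\dot D-c_0|\lesssim\epsilon$, and $\fe^2\lesssim t^{-1}$ for $|y|\le\theta_0$, we have
\begin{equation}\label{eq:sep}
\jb{x-D}\gtrsim t\ \text{ for }|y|\ge\theta_0,\qquad
\jb{x-D}^{-1}\fe^2\lesssim t^{-1}\ \text{ for all }x .
\end{equation}

\begin{lemma}\label{lem:avg}
For every $\vartheta>0$ there are $L,R\ge1$ with the following property. If $\epsilon\le1/R$, and if $\|\bv\|_{\cH^1(|x-D|<R)}+\|\bv\|_\Sigma\le\rho$ on a time interval $I$ of length $L$, then $\int_I\|\bv\|_\hS^2\,dt\le\vartheta^2L\rho^2$.
\end{lemma}

\begin{proof}
Choose $L$ so that the supremum in Lemma \ref{lem:rage} is less than $\vartheta^2$. Suppose that for each $R=n$ the claim fails for a solution, an interval $[t_n,t_n+L]$ and a bound $\rho_n$. Put
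\[
\bw_n(s,x)=\rho_n^{-1}\bv_n\big(t_n+s,\,x+D_n(t_n+s)\big).
\]
By \eqref{eq:mod}, \eqref{eq:v1} and \eqref{eq:par}, $\partial_s\bw_n-\widetilde{\mathcal L}_{c_0}\bw_n\to0$ in $\cH^{-1}_{\rm loc}$, uniformly in $s$. Also $\jb x^{-1}\bw_n$ is bounded in $\cH^1$. By the Arzel\`a--Ascoli theorem, along a subsequence $\jb x^{-2}\bw_n\to\jb x^{-2}\bw$ in $C^0([0,L],\cH^0)$.

The limit satisfies $\bw(s)\in\mathcal X_{c_0}$, $\|\bw(s)\|_{\cH^1}\le1$ and $\partial_s\bw=\widetilde{\mathcal L}_{c_0}\bw$. By Duhamel's formula and Gronwall's inequality, $\bw(s)=e^{s\widetilde{\mathcal L}_{c_0}}\bw(0)$. But $\int_0^L\|\jb x^{-2}\bw\|_{\cH^0}^2ds\ge\vartheta^2L$, against the choice of $L$.
\end{proof}

\section{Main estimates}

In the variables \eqref{eq:diag}, equation \eqref{eq:v2} reads
\begin{equation}\label{eq:vs}
(\partial_t+\sigma\Lambda\partial_x)v^\sigma=\frac\sigma2\Lambda^{-1}\partial_xf(v_1)+S^\sigma .
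\end{equation}
The profiles $h^\sigma(t,k)=e^{\sigma\im t\omega(k)}\widehat{v^\sigma}(t,k)$ satisfy $h^\sigma(t,-k)=\overline{h^\sigma(t,k)}$ and $\|\partial_kh^\sigma\|_2=\|J^\sigma v^\sigma\|_2$.

\begin{proposition}\label{prop:boot}
There are $B$, $A$ and $\epsilon_0$ such that, if for some $T\ge1$ and all $t\in[1,T]$
\begin{equation}\label{eq:boot}
\|h^\pm(t)\|_{H^1}\le\epsilon_1t^\eta,\qquad
\|\bv(t)\|_{\cH^3}\le\epsilon_1t^{\frac1{30}},\qquad
\|\jb k^{\frac12}h^\pm(t)\|_\infty\le\epsilon_2,
\end{equation}
then the same inequalities hold on $[1,T]$ with their right-hand sides halved.
\end{proposition}

The proposition is a consequence of five lemmas. Each assumes \eqref{eq:boot} and concerns times in $[1,T]$. They are proved, in order, in \S\ref{sec:disp}--\S\ref{sec:prof}.

\begin{lemma}[Dispersion]\label{lem:disp}
For each fixed $\theta\in(0,1)$,
\begin{equation}\label{eq:disp}
\|\bv\|_{\cH^1(|y|<\theta)}+\|\bv\|_\Sigma\lesssim_\theta\epsilon_1t^{\eta-1},\qquad
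|v^\pm|\lesssim\epsilon_2\fe .
\end{equation}
\end{lemma}

\begin{lemma}[Modulation]\label{lem:mod}
For $t\le t'$,
\[
|c(t')-c(t)|\lesssim\epsilon_1^2t^{2\eta-2},\qquad
\Big|\int_t^{t'}(\dot D-c)\,ds\Big|\lesssim\epsilon_1t^{\eta-\frac12},\qquad
|D(t)-c(t)t|\lesssim1 .
\]
\end{lemma}

\begin{lemma}[Weighted energy inequality]\label{lem:J}
For every $\vartheta>0$ there is $C_\vartheta$, independent of $A$ and $B$, such that for $\epsilon$ small enough
$\|h^\pm\|_{H^1}^2\lesssim(\vartheta\epsilon_1^2+\epsilon\epsilon_1+C_\vartheta\epsilon^2)t^{2\eta}$.
The implicit constant does not depend on $\vartheta$.
\end{lemma}

\begin{lemma}[Higher regularity]\label{lem:H3}
We have $\|\bv\|_{\cH^3}\lesssim\epsilon t^{1/30}$.
\end{lemma}

For the last lemma write $f(\cos s)=\sum_{l\in\mathbb Z}\mathfrak f_le^{\im ls}$. The coefficients are real and absolutely summable.

\begin{lemma}[Profile equation]\label{lem:prof}
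We have $\|\jb k^{1/2}h^\pm\|_\infty\lesssim\epsilon_1$. Moreover, for $k>0$ and $\tau(t,k)\ge1$ there is a function $\Gamma(t,k)$ with $|\Gamma-h^+|\lesssim\epsilon_1\tau^{-1/12}$ and
\begin{equation}\label{eq:ode}
\partial_t\Gamma=\im\,\mathfrak f_1\frac k\Lambda\big(2\Delta|\Gamma|\big)^{p-1}\Gamma+O\big(\epsilon_1t^{-1}\tau^{-\frac1{12}}\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:boot} assuming Lemmas \ref{lem:disp}--\ref{lem:prof}]
Choose $\vartheta$ small and then $B$ large. Lemmas \ref{lem:J} and \ref{lem:H3} then halve the first two bounds. Choose $A\gg B$, so that Lemma \ref{lem:prof} halves the third. Finally choose $\epsilon_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\|\jb k^{1/2}h\|_\infty^2\lesssim\|\jb kh\|_2\|h\|_{H^1}$, the norms in \eqref{eq:boot} are continuous in $t$ and are $O(\epsilon)$ at $t=1$. By Proposition \ref{prop:boot}, \eqref{eq:boot} and the five lemmas hold on $[1,+\infty)$. In the rest of this proof constants may depend on $A$ and $B$. Lemmas \ref{lem:disp} and \ref{lem:mod} give \eqref{eq:m1}--\eqref{eq:m3}.

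Let $k>0$. The main term in \eqref{eq:ode} does not change $|\Gamma|$. Hence
\begin{equation}\label{eq:modulus}
\big||h^+(t',k)|-|h^+(t,k)|\big|\lesssim\epsilon\,\tau(t,k)^{-\frac1{12}}
\quad\text{for }t'\ge t,\ \tau(t,k)\ge1 .
\end{equation}
So $|h^+|$ and $|\Gamma|$ have a common limit $\rho(k)$. By \eqref{eq:Delta}, equation \eqref{eq:ode} becomes
\[
\partial_t\Gamma=\im\Omega\Gamma+O(\epsilon t^{-1}\tau^{-1/12}),\qquad
\Omega=\mathfrak f_1k\Lambda^{-1}(2\Delta\rho)^{p-1}.
\]
If $p>3$, then $|\Omega|\lesssim t^{-1-(p-3)/3}$. If $f(u)=|u|^3$, then $\mathfrak f_1=0$. If $f(u)=u^3$, then $\mathfrak f_1=\frac38$ and $\Omega=\frac{3(1+k^2)}{2(3+2k^2)}\rho^2t^{-1}$. In each case we find $\widehat{V^+}(k)$, of modulus $\rho(k)$, and $\delta_1=\delta_1(p)\in(0,\frac1{12}]$ such that
\begin{equation}\label{eq:ptw}
|h^+(t,k)-\widehat{V^+}(t,k)|\lesssim\epsilon\tau^{-\delta_1},
\end{equation}
with $\widehat{V^+}(t,k)$ as in the statement. This bound is trivial for $\tau\le1$, and $\tau^{-\delta_1}$ is square integrable near $k=0$. Negative $k$ are handled by conjugation and $h^-$ by reflection.

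For $K\ge1$ and all $t$ we have $\|kh^\pm(t)\|_{L^2(K,2K)}\lesssim\epsilon K^{-1}$. For $t\le K^{30}$ this follows from the $\cH^3$ bound, and for later times from \eqref{eq:modulus} with $t=K^{30}$. The same bound then holds for $\widehat{V^\pm}$. Thus $\bV\in\cH^1$, and by \eqref{eq:ptw}
\[
\|\bv(t)-U(t)\bV(t)\|_{\cH^1}\lesssim\epsilon\big(K^{3/2}t^{-\delta_1}+K^{-1}\big).
\]
Take $K=t^{2\delta_1/5}$. Together with \eqref{eq:m1} this proves \eqref{eq:m4}.
\end{proof}

\section{Dispersion: proof of Lemma \ref{lem:disp}}\label{sec:disp}

Write $h=h^+$ and $\Phi(k)=kx-t\omega(k)$, so that $v^+=(2\pi)^{-1/2}\int e^{\im\Phi}h\,dk$ and $\Phi'=t(y-\nu)$.

\medskip\noindent\textit{The $L^2$ bounds.}
Let $I$ be a compact interval and $m$ a symbol of order $1$ such that $|y-\nu(k)|\gtrsim\jb k$ for $y\in I$ and $k\in\operatorname{supp}m$. With $m_y=m/(y-\nu)$, integration by parts gives
\[
mv^+(x)=\frac{\im}{t\sqrt{2\pi}}\int e^{\im\Phi}\partial_k(m_yh)\,dk\qquad(y\in I).
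\]
The functions $m_y$, $\partial_ym_y$ and their $k$ derivatives are bounded. Write $m_y=m_{y_0}+\int_{y_0}^y\partial_{y'}m_{y'}\,dy'$ with $y_0\in I$. The Minkowski inequality and Plancherel's theorem give
\begin{equation}\label{eq:ell}
\|mv^+\|_{L^2(y\in I)}\lesssim t^{-1}\|h\|_{H^1}\le\epsilon_1t^{\eta-1}.
\end{equation}
Since $\nu\ge\jb k$, this applies to $I=[-\theta,\theta]$ and every $m$. With \eqref{eq:mod} and \eqref{eq:sep} it proves the first part of \eqref{eq:disp}. For the multiplier $\Pi=\chi(k/4)$ it also gives
\begin{equation}\label{eq:high}
\|(1-\Pi)v_1\|_{H^1(|y|<2)}\lesssim\epsilon_1t^{\eta-1}.
\end{equation}

\noindent\textit{The pointwise bound.}
Fix $(t,x)$. Put $r=t^{-1/3}+|y-1|^{1/2}+|y-1|$, so that $(tr)^{-1/2}\le\fe$, and put $\varkappa(k)=k^2/\jb k\approx\nu(k)-1$. If $y>1$, let $k_0>0$ solve $\nu(k_0)=y$.

Split $v^+=\sum_\lambda I_\lambda$ by a smooth dyadic partition of unity into regions $|k|\approx\lambda$, the first of which is $|k|\lesssim\lambda\approx t^{-1/3}$. If $y>1$ and $k_0\ge t^{-1/3}$, then $k_0\approx r$. In that case we arrange that one cutoff is $\chi_*(|k|/k_0)$, for a fixed $\chi_*\in C_c^\infty(0,\infty)$ equal to $1$ near $1$, and we call that piece stationary. Every other piece satisfies
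\begin{equation}\label{eq:nonst}
|I_\lambda|\lesssim\frac{\|h\|_\infty+\lambda^{1/2}\|h'\|_2}{t\varkappa(\lambda+r)}
\lesssim\frac{\epsilon_2t^{-5/6}\lambda^{1/2}}{\varkappa(\lambda+r)} .
\end{equation}
If $\lambda+r\lesssim t^{-1/3}$, this is the trivial bound $\lambda\|h\|_\infty$. Otherwise $|\Phi'|\gtrsim t\varkappa(\lambda+r)\gtrsim\lambda|\Phi''|$ on the support, and we integrate by parts once. The sum of these pieces is $O(\epsilon_2(tr)^{-1/2}\tau(t,r)^{-1/3})$, where $\tau(t,r)\ge1$.

The stationary piece is $2\Re I_*$, with $I_*=(2\pi)^{-1/2}\int e^{\im\Phi}\chi_*(k/k_0)h\,dk$. Evaluate $\Delta$ and $\tau$ at $(t,k_0)$. On the support $|\Phi''|\approx\Delta^{-2}$. By van der Corput's lemma, the integral of $e^{\im\Phi}\chi_*(\cdot/k_0)$ over the half-line which starts at $k$ and avoids $k_0$ is $O(\min(\Delta,\Delta^2/|k-k_0|))$. This function of $k$ has $L^2$ norm $O(\Delta^{3/2})$. Write $h(k)=h(k_0)+\int_{k_0}^kh'$, and use stationary phase for the first term and Fubini's theorem for the second. By \eqref{eq:Delta},
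\begin{equation}\label{eq:st}
I_*=\Delta h(k_0)e^{\im\Phi(k_0)-\im\pi/4}\big(1+O(\tau^{-1})\big)+O\big(\epsilon_1\Delta\tau^{-\frac1{12}}\big).
\end{equation}
For $k_0\le t^{1/10}$ this gives $|I_*|\lesssim\epsilon_2(tk_0)^{-1/2}$. For $k_0\ge t^{1/10}$ let $H=\chi_*(\cdot/k_0)h$. Van der Corput's bound for the kernel of the free flow gives
\[
|I_*|\lesssim t^{-\frac12}\|\widehat H\|_1
\lesssim t^{-\frac12}\|H\|_2^{\frac12}\|H'\|_2^{\frac12}
\lesssim\epsilon_1t^{-\frac12}k_0^{-\frac32}t^{\frac1{10}}\le\epsilon_1(tk_0)^{-\frac12}.
\]
Thus $|v^+|\lesssim\epsilon_2\fe$, and Lemma \ref{lem:disp} is proved.\qed

\medskip
We record three further outcomes of this proof. First, for $y>1$ the component $v^-$ has no stationary piece and is $O(\epsilon_2t^{-5/6})$. Hence, if $y=\nu(k_0)$ and $\tau=\tau(t,k_0)\ge1$,
\begin{equation}\label{eq:asym}
v_1=2\Re\big(\Delta h^+(k_0)e^{\im\Phi(k_0)-\im\pi/4}\big)+O\big(\epsilon_2\Delta\tau^{-\frac1{12}}\big).
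\end{equation}
Second, let $m$ be a symbol of order $0$ with $m(-k)=\overline{m(k)}$. Then $mh$ obeys the same bounds as $h$, and
\begin{equation}\label{eq:mv}
|mv^\pm|\lesssim\epsilon_2\fe,\qquad
|m\partial_xv^\pm|\lesssim\epsilon_2(t\fe)^{-1}\ \text{ if $m$ has compact support.}
\end{equation}
For the latter, each piece acquires a factor $\lambda\lesssim1$. The pieces \eqref{eq:nonst} then add up to $O(\epsilon_2t^{-2/3})$, and the stationary one is $O(\epsilon_2(k_0/t)^{1/2})$. Third,
\begin{equation}\label{eq:vx}
\partial_xv_1=O\big(\epsilon_2(t\fe)^{-1}\big)+O_{L^2}(\epsilon_1t^{\eta-1}).
\end{equation}
For $|y|<2$ this follows from \eqref{eq:high} and \eqref{eq:mv}. For $|y|\ge2$ we have $|y|\fe\approx(t\fe)^{-1}$, and we use $\sigma\partial_xv^\sigma=yz-t^{-1}J^\sigma z$ with $z=\nu^{-1}\partial_xv^\sigma$.

\medskip
The coefficient $g:=f'(v_1)$ can be as large as $t^{-2/3}$ near $|y|=1$, which is not integrable. We isolate this part, which varies slowly, by setting
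\[
g_j=\chi(8(y-j))\,f'(\Pi v_1)\quad(j=\pm1),\qquad g_0=g-g_1-g_{-1}.
\]

\begin{lemma}\label{lem:g}
For $j=\pm1$ we have $|g|+|g_j|\lesssim\epsilon_2^2\fe^{p-1}$ and
\begin{equation}\label{eq:g}
|\partial_tg_j|+|\partial_xg_j|+|\partial_x^2g_j|+|(y-j)g_j|\lesssim\epsilon_2^2t^{-1}.
\end{equation}
Multiplication by $g_0$ has norm $O(\epsilon_2^2t^{-1})$ on $H^1$ and on $H^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:mv}, $|\Pi v_1|\lesssim\epsilon_2\fe$. By \eqref{eq:mv}, \eqref{eq:par} and \eqref{eq:disp}, the functions $\partial_x\Pi v_1$, $\partial_x^2\Pi v_1$ and $\partial_t\Pi v_1=\Pi\partial_xv_2+\Pi S_1$ are $O(\epsilon_2(t\fe)^{-1})$. On the support of $g_j$ we have $(t\fe)^{-2}\lesssim t^{-1}$ and $|y-j|\fe^2\le t^{-1}$. The chain rule gives the pointwise bounds.

For the last claim it suffices to bound $g_0$ in $L^\infty$, and $\partial_xg_0$ in $L^\infty+L^2$, by $C\epsilon_2^2t^{-1}$. For the part $(1-\sum_j\chi(8(y-j)))g$ this follows from \eqref{eq:vx}, as $\fe\lesssim t^{-1/2}$ on its support. The parts $\chi(8(y-j))(f'(v_1)-f'(\Pi v_1))$ have $H^1$ norm $O(\epsilon_2t^{-1/3}\cdot\epsilon_1t^{-5/6})$ by \eqref{eq:high}.
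\end{proof}

\section{Proof of Lemma \ref{lem:mod}}

Let $\zeta=\zeta(y)$ be smooth, compactly supported in $(-1,1)$ and equal to $1$ for $|y|\le\theta_0$. By \eqref{eq:mod},
\[
q(c)=M(\bu)-\int\zeta v_1v_2\,dx-\int(1-\zeta)v_1v_2\,dx .
\]
The first integral is $O(\epsilon_1^2t^{2\eta-2})$ by \eqref{eq:disp}. From \eqref{eq:v2},
\[
\partial_t(v_1v_2)=\partial_x\Big(\frac{v_1^2+v_2^2+3(\partial_xv_1)^2}2-v_1f(v_1)+F(v_1)\Big)-\frac12\partial_x^3(v_1^2)+v_1S_2+v_2S_1 .
\]
Derivatives of $\zeta$ are $O(t^{-1})$. By \eqref{eq:disp}, \eqref{eq:par} and \eqref{eq:sep}, the second integral therefore has time derivative $O(\epsilon_1^2t^{2\eta-3})$. Since $q'(c_0)>0$, the first claim follows.

Next let $\Xi=\sigma_1\int_{-\infty}^x\xi_2$. This function and its derivatives in $x$ and $c$ are bounded. By \eqref{eq:ker},
\[
\bL\sigma_1\partial_x\Xi=-\sigma_1\bQ,\qquad \jb{\Xi,\xi_1}=-q'(c).
\]
Put $\mathcal I=\jb{\zeta\Xi,\bv}$. By Cauchy--Schwarz, $|\mathcal I|\lesssim\|\bv\|_{L^1(\operatorname{supp}\zeta)}\lesssim\epsilon_1t^{\eta-1/2}$. Differentiate $\mathcal I$ using \eqref{eq:v1} and integrate by parts. The terms with a derivative on $\zeta$ are $O(\epsilon_1t^{\eta-3/2})$. By \eqref{eq:par} the other terms add up to
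\[
\jb{\zeta\sigma_1\bQ,\bv}+(\dot D-c)\jb{\zeta\Xi,\xi_1}+O(\|\bv\|_\Sigma^2).
\]
Replacing $\zeta$ by $1$ here costs $O(t^{-1}\|\bv\|_\Sigma)$. Hence, by \eqref{eq:mod},
\[
\frac d{dt}\frac{\mathcal I}{q'(c)}=-(\dot D-c)+O(\epsilon_1t^{\eta-\frac32}),
\]
which proves the second claim. The third follows from the first two and
\[
D(t)-c(t)t=D(1)-c(t)+\int_1^t(\dot D-c)\,ds+\int_1^t\big(c(s)-c(t)\big)\,ds .
\]
This completes the proof.\qed

\section{The weighted energy inequality: proof of Lemma \ref{lem:J}}

In this section $f$ stands for $f(v_1)$, and $\cR$ for any function with $\|\cR\|_2\lesssim\epsilon_2^3t^{\eta-1}$. By \eqref{eq:env}, \eqref{eq:disp} and Lemma \ref{lem:g}, the functions $f$, $gv_1$ and $g_{\pm1}v^\sigma$ are of this type.

\subsection{A chain rule for $J^\pm$}

Define
\[
\alpha(y)=(1-\chi(4y))\frac{\sign(y)\sqrt{y^2+8}-y}2,\qquad a=t\alpha(y),\qquad b=\frac{x+a}2 .
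\]
Then $\alpha$ is smooth, $|\alpha|\le\sqrt2$, $\alpha(\pm1)=\pm1$, and $a_t,a_x,b_x$ are bounded. Since $\alpha(y+\alpha)=2$ for $|y|\ge\frac12$,
\begin{equation}\label{eq:ab}
\alpha b=t(1+\beta(y))\quad\text{with $\beta$ bounded and supported in $|y|\le\tfrac12$.}
\end{equation}
The corrected unknown is
\[
\cJ^\sigma=J^\sigma v^\sigma+n^\sigma,\qquad n^\sigma=\tfrac12\Lambda^{-2}(af)+\sigma t\Lambda^{-1}f .
\]
We have $\|n^\sigma\|_2\lesssim\epsilon_2^3t^\eta$, and so $\|\cJ^\sigma\|_2\lesssim\epsilon_1t^\eta$.

\begin{lemma}\label{lem:eqJ}
There are real even symbols $m_{j\sigma\sigma'}$ of order $-1$ such that
\begin{equation}\label{eq:J}
(\partial_t+\sigma\Lambda\partial_x)\cJ^\sigma
=J^\sigma S^\sigma+\sum_{j=\pm1}\sum_{\sigma'=\pm}m_{j\sigma\sigma'}\partial_x(g_j\cJ^{\sigma'})+\cR .
\end{equation}
\end{lemma}

\begin{proof}
The operator $[x,\Lambda^{-1}]\partial_x$ is bounded on $L^2$, and $\nu\Lambda^{-1}=2-\Lambda^{-2}$. Hence
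\begin{align*}
\tfrac\sigma2J^\sigma\Lambda^{-1}f_x&=\tfrac\sigma2\Lambda^{-1}(xf_x)+\tfrac t2\Lambda^{-2}f_x-tf_x+\cR,\\
(\partial_t+\sigma\Lambda\partial_x)n^\sigma&=\sigma\Lambda^{-1}\big(tf_t+\tfrac a2f_x\big)+\tfrac12\Lambda^{-2}(af_t)+tf_x+\cR .
\end{align*}
With $Z=t\partial_t+b\partial_x$, the sum of these is $\sigma\Lambda^{-1}Zf+\frac12\Lambda^{-2}(af_t+tf_x)+\cR$. By \eqref{eq:ab}, $af_t+tf_x=\alpha Zf-t\beta g\partial_xv_1$. The last term is $\cR$ by \eqref{eq:disp}, because $t|\beta g|\lesssim\epsilon_2^2$.

Put $\psi=tv_2+bv_1$. Then $Zf=g(\psi_x-b_xv_1+tS_1)$, and $tgS_1=\cR$ by \eqref{eq:par}, \eqref{eq:sep} and \eqref{eq:disp}. From \eqref{eq:vs} we obtain
\begin{equation}\label{eq:J1}
(\partial_t+\sigma\Lambda\partial_x)\cJ^\sigma
=J^\sigma S^\sigma+\big(\sigma\Lambda^{-1}+\tfrac12\Lambda^{-2}\alpha\big)(g\psi_x)+\cR .
\end{equation}

It remains to express $\psi$ through $\cJ^\pm$. We have $\psi=\psi^++\psi^-$, where $\psi^\sigma=(b-\sigma t\Lambda)v^\sigma\in L^2$. Using $2b=x+a$ and \eqref{eq:ab},
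\begin{equation}\label{eq:psi}
(2+\sigma\alpha\Lambda^{-1})\psi^\sigma
=J^\sigma v^\sigma-\sigma\alpha[b,\Lambda^{-1}]v^\sigma+\sigma t\beta\Lambda^{-1}v^\sigma .
\end{equation}
The operator on the left has a uniformly bounded inverse on $L^2$, because $|\alpha|\le\sqrt2$. By \eqref{eq:comm} and \eqref{eq:ell}, $\|\psi^\sigma\|_2\lesssim\epsilon_1t^\eta$. By Lemma \ref{lem:g}, the part $g_0\psi_x$ of $g\psi_x$ therefore contributes $\cR$ to \eqref{eq:J1}. For $j=\pm1$, the functions $(\alpha-j)g_j$, $\partial_x(\alpha g_j)$ and $\partial_xg_j$ are $O(\epsilon_2^2t^{-1})$. So the part $g_j\psi_x$ contributes
\begin{equation}\label{eq:J2}
\big(\sigma+\tfrac j2\Lambda^{-1}\big)\Lambda^{-1}\partial_x(g_j\psi)+\cR .
\end{equation}

Now multiply \eqref{eq:psi} by $g_j$, noting that $g_j\beta=0$. If $K$ is the kernel of $\Lambda^{-1}$, then $|[b,\Lambda^{-1}]v^\sigma|\lesssim|xK|*|v^\sigma|$. As $xK$ and $x^2K$ are integrable,
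\[
\|g_j[b,\Lambda^{-1}]v^\sigma\|_2\lesssim\|g_jv^\sigma\|_2+\|\partial_xg_j\|_\infty\|v^\sigma\|_2\lesssim\epsilon_2^3t^{\eta-1}.
\]
In the other terms we commute $g_j$ with the multipliers, by \eqref{eq:comm} and \eqref{eq:g}. The result is
\[
(2+\sigma j\Lambda^{-1})(g_j\psi^\sigma)
=g_j\cJ^\sigma-\tfrac12\Lambda^{-2}(ag_jf)-\sigma\Lambda^{-1}(tg_jf)+\cR .
\]
Both $\partial_x(ag_jf)$ and $\partial_x(tg_jf)$ are $\cR$. This is clear if the derivative falls on $a$ or $g_j$. If it falls on $f$, use $t|g_jg|\lesssim\epsilon_2^4t\fe^{p+1}$, \eqref{eq:vx} and \eqref{eq:env}. Consequently
\[
\Lambda^{-1}\partial_x(g_j\psi^\sigma)=(2\Lambda+\sigma j)^{-1}\partial_x(g_j\cJ^\sigma)+\cR .
\]
Inserting this in \eqref{eq:J2} gives \eqref{eq:J} with $m_{j\sigma\sigma'}=(\sigma+\frac j2\Lambda^{-1})(2\Lambda+\sigma'j)^{-1}$.
\end{proof}

\subsection{The energy functional}

The symbol $(c-\sigma\nu)^{-1}$ has order $-1$, because $|c|<1\le\nu$. Define $\bw$ by $w^\sigma=(c-\sigma\nu)^{-1}\cJ^\sigma$, and an operator $\mathcal T$ by $(\mathcal T\bz)^\sigma=(c-\sigma\nu)^{-1}J^\sigma z^\sigma$. Then $\|\bw\|_{\cH^1}\approx\sum_\sigma\|\cJ^\sigma\|_2$ and
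\[
\mathcal F_0:=\tfrac12\jb{\bL^0\bw,\bw}=\sum_\sigma\jb{m_\sigma\cJ^\sigma,\cJ^\sigma},\qquad
m_\sigma=\frac{\Lambda(\Lambda-\sigma c)}{(\nu-\sigma c)^2}.
\]
We have $\cJ^\sigma\in C^0_tL^2$, and the right-hand side of \eqref{eq:J} is locally bounded in $L^2$. The differentiations below are therefore justified by mollification.

\medskip\noindent\textit{Terms due to the radiation.}
Recall that $|\dot c|\lesssim\epsilon_1^2t^{-5/3}$. By \eqref{eq:J},
\[
\dot{\mathcal F}_0=\jb{\bL^0\bw,\mathcal T\bS}
+\sum_{j,\sigma,\sigma'}\jb{g_j\widetilde m\partial_x\cJ^\sigma,\cJ^{\sigma'}}+O(\epsilon_2^4t^{2\eta-1}),
\]
where $\widetilde m=-2m_\sigma m_{j\sigma\sigma'}$ is real, even and of order $-1$. Since $\widetilde m\partial_x$ is skew-adjoint, a term with $\sigma'=\sigma$ equals $\frac12\jb{[g_j,\widetilde m\partial_x]\cJ^\sigma,\cJ^\sigma}=O(\epsilon_2^4t^{2\eta-1})$. To remove a term with $\sigma'=-\sigma$, let
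\[
\mathcal B_{j\sigma}=\frac\sigma2\jb{g_j\widetilde m\Lambda^{-1}\cJ^\sigma,\cJ^{-\sigma}}=O(\epsilon_2^4t^{2\eta}).
\]
The free part of \eqref{eq:J} contributes to $\dot{\mathcal B}_{j\sigma}$ the quantity
\[
-\jb{g_j\widetilde m\partial_x\cJ^\sigma,\cJ^{-\sigma}}
-\tfrac12\jb{[\Lambda\partial_x,g_j]\widetilde m\Lambda^{-1}\cJ^\sigma,\cJ^{-\sigma}} .
\]
Write $\Lambda\partial_x=(\Lambda^{-1}\partial_x)(1-\partial_x^2)$. Then \eqref{eq:comm} and \eqref{eq:g} give $\|[\Lambda\partial_x,g_j]\|_{H^2\to L^2}\lesssim\epsilon_2^2t^{-1}$.

All other contributions to $\dot{\mathcal B}_{j\sigma}$ are $O(\epsilon_2^4t^{2\eta-1})$. For those containing $\partial_tg_j$, $\dot c$ or $\cR$ this is immediate. For the sum in \eqref{eq:J} use $\|g_j\|_\infty^2\lesssim\epsilon_2^4t^{-4/3}$. For $J^\pm S^\pm$ use $\|\jb{x-D}J^\pm S^\pm\|_2\lesssim t\|\bv\|_\Sigma\lesssim\epsilon_1t^\eta$ and $\jb{x-D}^{-1}|g_j|\lesssim\epsilon_2^2t^{-1}$. With $\mathcal B=\sum_{j,\sigma}\mathcal B_{j\sigma}$ we conclude that
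\begin{equation}\label{eq:F0}
\frac d{dt}(\mathcal F_0+\mathcal B)=\jb{\bL^0\bw,\mathcal T\bS}+O(\epsilon_2^4t^{2\eta-1}).
\end{equation}

\noindent\textit{Terms due to the soliton.}
We have $\mathcal T=t+\mathcal A$, where $(\mathcal A\bz)^\sigma=(c-\sigma\nu)^{-1}\big((x-ct)z^\sigma\big)$. By Lemma \ref{lem:mod}, $|x-ct|\lesssim\jb{x-D}$. So $\mathcal A$ gains one derivative and loses one power of $\jb{x-D}$. Also $t|f|\lesssim\jb{x-D}|v_1|$ by \eqref{eq:sep}, which controls $n^\sigma$. Therefore
\begin{equation}\label{eq:w}
\|\jb{x-D}^{-3}(\bw-t\bv)\|_{\cH^1}\lesssim\|\bv\|_\hS,\qquad
\|\jb{x-D}^3\mathcal A\bS\|_{\cH^2}\lesssim\|\bv\|_\Sigma .
\end{equation}
The form $\jb{\bL^0\cdot,\cdot}$ is bounded on $\cH^1\times\cH^1$ and on $\cH^0\times\cH^2$, also with opposite weights. Hence
\begin{equation}\label{eq:loc}
\jb{\bL^0\bw,\mathcal T\bS}=t^2\jb{\bL^0\bv,\bS}+O\big(t\|\bv\|_\hS\|\bv\|_\Sigma\big).
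\end{equation}
The leading term is almost a time derivative. To see this, let
\[
\mathcal G=\int\big(F(Q+v_1)-F(Q)-f(Q)v_1-F(v_1)\big)\,dx
=\frac12\int f'(Q)v_1^2\,dx+O\Big(\int Q|v_1|^3dx\Big).
\]
The partial derivatives of the integrand in $v_1$ and $Q$ are $G$ and $N$. In particular $\int(G\partial_xv_1+NQ')=0$. Since $\partial_tv_1=\partial_xv_2+S_1$ and $\partial_tQ=-cQ'-S_1$,
\[
\dot{\mathcal G}=\int G\,\partial_x(v_2+cv_1)\,dx+\int\big(f'(Q)v_1-f\big)S_1\,dx .
\]
On the other hand $\jb{\bL\bv,\xi_1}=\jb{\bL\bv,\xi_2}=0$ by \eqref{eq:ker} and \eqref{eq:mod}, so
\[
\jb{\bL^0\bv,\bS}=\int G\,\partial_x(v_2+cv_1)\,dx+\int f'(Q)v_1S_1\,dx .
\]
The difference is $\int fS_1=O(t^{-1}\|\bv\|_\hS\|\bv\|_\Sigma)$. Moreover $|\mathcal G|\lesssim\|\bv\|_\hS^2$. By \eqref{eq:F0} and \eqref{eq:loc}, the functional $\mathcal F=\mathcal F_0+\mathcal B-t^2\mathcal G$ satisfies
\begin{equation}\label{eq:F}
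|\dot{\mathcal F}|\lesssim t\|\bv\|_\hS\|\bv\|_\Sigma+\epsilon_2^4t^{2\eta-1},\qquad
|\mathcal F(1)|\lesssim\epsilon^2 .
\end{equation}

\noindent\textit{Averaging in time.}
Take $L,R$ from Lemma \ref{lem:avg}. By \eqref{eq:sep} and \eqref{eq:disp} there is $T_0=T_0(\vartheta)\ge L$ such that the lemma applies on every interval $[t_0,t_0+L]\subset[T_0,T]$, with $\rho=C\epsilon_1t_0^{\eta-1}$ and $C$ independent of $\vartheta$. By Cauchy--Schwarz,
\[
\int_{t_0}^{t_0+L}s\|\bv\|_\hS\|\bv\|_\Sigma\,ds\le2t_0\vartheta L\rho^2
\lesssim\vartheta\epsilon_1^2\int_{t_0}^{t_0+L}s^{2\eta-1}ds .
\]
The interval $[1,t]$ is a union of such intervals and a subinterval of $[1,T_0+L]$. On the latter we use $\|\bv\|_\Sigma\lesssim\epsilon$. Integrating \eqref{eq:F} gives
\begin{equation}\label{eq:Fb}
|\mathcal F(t)|\lesssim(\vartheta\epsilon_1^2+C_\vartheta\epsilon^2)\,t^{2\eta}.
\end{equation}

\noindent\textit{Coercivity.}
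By \eqref{eq:w} and \eqref{eq:mod}, $|\jb{\bw,\xi_1}|+|\jb{\bw,\sigma_1\bQ}|\lesssim\|\bv\|_\Sigma$ and
\[
\mathcal F_0-t^2\mathcal G=\tfrac12\jb{\bL\bw,\bw}+O\big(t\|\bv\|_\Sigma^2+t^2\|\bv\|_\Sigma^3\big).
\]
Since $\|\bv\|_\Sigma\lesssim\min(\epsilon,\epsilon_1t^{\eta-1})$, the error is $O(\epsilon\epsilon_1t^{2\eta})$. Now \eqref{eq:coer} gives
\[
\sum_\sigma\|\cJ^\sigma\|_2^2\lesssim|\mathcal F|+\epsilon\epsilon_1t^{2\eta}.
\]
Finally $\|h^\sigma\|_{H^1}\lesssim\|\cJ^\sigma\|_2+\epsilon_2^3t^\eta+\epsilon$. With \eqref{eq:Fb} this proves Lemma \ref{lem:J}.\qed

\section{Bounding $\|\bv\|_{\cH^3}$: proof of Lemma \ref{lem:H3}}

Let
\[
\bz=(\partial_t+c\partial_x)\bu=\partial_x\sigma_1\bL^0\bv-\big(0,\partial_x(f(u_1)-f(Q))\big)^\intercal .
\]
Then $z_1=\partial_x(v_2+cv_1)$ and $\|\bv\|_{\cH^3}\approx\|\bz\|_{\cH^1}+\|\bv\|_{\cH^1}$. Put $P=f'(u_1)-g_0$ and $\mathbf H=\bL^0-\diag(P,0)$. Differentiating \eqref{eq:gB} gives
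\[
(\partial_t+c\partial_x)\bz=\partial_x\sigma_1\mathbf H\bz-\big(0,\partial_x(g_0z_1)\big)^\intercal+\dot c\,\partial_x\bu .
\]
By Lemma \ref{lem:g}, \eqref{eq:boot} and $|\dot c|\lesssim\epsilon_1^2t^{-5/3}$ we obtain, again after mollification,
\[
\frac d{dt}\jb{\mathbf H\bz,\bz}=-\int(P_t+cP_x)z_1^2\,dx+O\big(\epsilon_2^3t^{\frac1{15}-1}\big).
\]
We have $P=f'(u_1)-f'(v_1)+g_1+g_{-1}$ and $(\partial_t+c\partial_x)v_1=z_1+S_1$. Also $\|v_1S_1\|_\infty\lesssim\|\bv\|_\Sigma^2$. By \eqref{eq:g},
\[
|P_t+cP_x|\le|f''(u_1)-f''(v_1)||z_1|+|f''(v_1)S_1|+C\epsilon_2^2t^{-1}\lesssim Q|z_1|+\epsilon_2^2t^{-1}.
\]
The function $\phi=\jb{x-D}^{-1}z_1$ satisfies $\|\phi\|_{H^{-1}}\lesssim\|\bv\|_\Sigma\lesssim\epsilon_1t^{-5/6}$. From $H^{1/6}\subset L^3$ and interpolation,
\[
\int Q|z_1|^3dx\lesssim\|\phi\|_{H^{-1}}^{5/4}\|\phi\|_{H^1}^{7/4}
\lesssim\epsilon_1^3t^{-\frac{25}{24}+\frac7{120}}\le\epsilon_1^3t^{\frac1{15}-1}.
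\]
Thus $|\jb{\mathbf H\bz,\bz}|\lesssim\epsilon^2t^{1/15}$. Since $\bL^0$ is coercive and $P$ is bounded,
\[
\|\bv\|_{\cH^3}^2\lesssim\epsilon^2t^{\frac1{15}}+\|z_1\|_2^2
\lesssim\epsilon^2t^{\frac1{15}}+\|\bv\|_{\cH^1}\|\bv\|_{\cH^3}.
\]
The lemma now follows from \eqref{eq:mod}.\qed

\section{The profile equation: proof of Lemma \ref{lem:prof}}\label{sec:prof}

Let $h=h^+$ and $m(k)=k/\jb k$. By \eqref{eq:vs},
\begin{equation}\label{eq:ht}
\partial_th=e^{\im t\omega}\Big(\frac\im2m\,\widehat{f(v_1)}+\widehat{S^+}\Big).
\end{equation}
Fix $k>0$ with $\tau=\tau(t,k)\ge1$, and let $\Delta=\Delta(t,k)$. By \eqref{eq:Delta} we can fix $\varphi\in C_c^\infty$, independent of $(t,k)$, with $\int\varphi=1$ and $\Delta|s|\le k/2$ on its support. Define
\[
\Gamma(t,k)=\int h(t,k+\Delta s)\varphi(s)\,ds .
\]
Then $|\Gamma-h(t,k)|\lesssim\Delta^{1/2}\|\partial_kh\|_2\lesssim\epsilon_1\tau^{-1/12}$. In the same way, the term of $\partial_t\Gamma$ containing $\partial_t\Delta$ is $O(\epsilon_1t^{-1}\tau^{-1/12})$.

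Put $\Phi=kx-t\omega(k)$ and $X=\Delta(x-t\nu(k))$. The nonlinear term of \eqref{eq:ht} contributes to $\partial_t\Gamma$
\begin{equation}\label{eq:NL}
\frac\im2m(k)\int f(v_1)e^{-\im\Phi}\Theta(X)\,dx,
\end{equation}
where $\Theta$ is the Fourier transform of
\[
s\mapsto e^{\im t(\omega(k+\Delta s)-\omega(k)-\Delta s\nu(k))}\,\frac{m(k+\Delta s)}{m(k)}\,\varphi(s).
\]
Let $\Theta_0$ be the Fourier transform of $e^{\im s^2/2}\varphi(s)$. Taylor's formula and \eqref{eq:Delta} give $|\Theta-\Theta_0|\lesssim_n\tau^{-1/2}\jb X^{-n}$ for all $n$.

The contribution of $S^+$ has the same form, with another uniformly Schwartz function of $X$. By \eqref{eq:sep}, $\jb{x-D}\jb X\gtrsim t^{1/2}$. So by \eqref{eq:par} this contribution is $O(t^{-1/2}\|\bv\|_\Sigma)=O(\epsilon_1t^{-4/3})$, which is admissible in \eqref{eq:ode}.

To evaluate \eqref{eq:NL}, set $\mathfrak a=2\Delta e^{-\im\pi/4}\Gamma$. We claim that for all $x$
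\begin{equation}\label{eq:packet}
v_1=\Re\big(\mathfrak a\,e^{\im(\Phi+X^2/2)}\big)+O\big(\epsilon_2\Delta\tau^{-\frac1{12}}\jb X^3\big).
\end{equation}
If $\tau\lesssim1$ or $|X|\ge\tau^{1/12}$, this follows from $|v_1|+|\mathfrak a|\lesssim\epsilon_2t^{-1/3}\approx\epsilon_2\Delta\tau^{1/6}$. Otherwise $y=\nu(k_0)$ with $|k_0-k|\lesssim\Delta|X|\ll\min(k,1)$, and
\begin{gather*}
|h(t,k_0)-\Gamma|\lesssim\epsilon_1\tau^{-\frac1{12}}\jb X^{\frac12},\qquad
\Delta(t,k_0)=\Delta\big(1+O(\tau^{-\frac12}|X|)\big),\\
k_0x-t\omega(k_0)=\Phi+\tfrac12X^2+O(\tau^{-\frac12}|X|^3).
\end{gather*}
Then \eqref{eq:packet} follows from \eqref{eq:asym}.

In \eqref{eq:NL} replace $v_1$ by the main term of \eqref{eq:packet}, and $\Theta$ by $\Theta_0$. By \eqref{eq:Delta} the error is at most
\[
Cm(k)\Delta^{-1}(\epsilon_2\Delta)^p\tau^{-\frac1{12}}\lesssim\epsilon_2^3t^{-1}\tau^{-\frac1{12}}.
\]
By the homogeneity of $f$ we are left with
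\[
\frac{\im m(k)}{2\Delta}|\mathfrak a|^p\sum_l\mathfrak f_l\,e^{\im l\arg\mathfrak a}
\int e^{\im(l-1)\Phi}e^{\im lX^2/2}\Theta_0(X)\,dX .
\]
Here $\partial_X\Phi=k/\Delta\gtrsim\tau^{1/2}$. One integration by parts shows that the integrals with $l\ne1$ are $O(\tau^{-1/2})$, uniformly in $l$. For $l=1$ the integral equals $e^{\im\pi/4}$, because the Fourier transform of $e^{\im X^2/2}$ is $e^{\im\pi/4}e^{-\im s^2/2}$. This proves \eqref{eq:ode}.

It remains to bound $h$. Let $t_k=\max(k^{-3},k^{10})$, and suppose first that $t\le t_k$. By \eqref{eq:ht} and \eqref{eq:v2}, $|\partial_th(t,0)|\lesssim|\dot c|$, so $|h(t,0)|\lesssim\epsilon$. If $k\le1$ we get
\[
|h(t,k)|\le|h(t,0)|+k^{\frac12}\epsilon_1t^{\frac16}\lesssim\epsilon_1 .
\]
If $k\ge1$, then \eqref{eq:boot} gives
\[
|h(t,k)|^2\le2\|h\|_{L^2(k,\infty)}\|\partial_kh\|_2\lesssim\epsilon_1^2k^{-3}t^{\frac15}\le\epsilon_1^2k^{-1}.
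\]
For $t\ge t_k$, equation \eqref{eq:ode} gives $|h(t,k)|\le|h(t_k,k)|+C\epsilon_1\tau(t_k,k)^{-1/12}$. Since $\tau(t_k,k)^{-1/12}\lesssim\jb k^{-5/6}$, the proof is complete.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We first show that $\bV=0$. Otherwise we may assume, by reflection, that $\widehat{V^+}$ does not vanish identically on $(0,\infty)$. For $y>1$ let $k_0(y)>0$ solve $\nu(k_0)=y$, and put
\[
\phi(y)=k_0y-\omega(k_0),\qquad
\mathfrak a(y)=2e^{-\im\pi/4}\omega''(k_0)^{-\frac12}\widehat{V^+}(k_0),\qquad
Y_t(y)=t^{\frac12}u_1(t,ty).
\]
Note that $\phi'=k_0>0$. Then
\[
Y_t-\Re(\mathfrak a\,e^{\im t\phi})\to0\quad\text{in }L^2_{\rm loc}(1,\infty).
\]
Indeed, the soliton is negligible in this region. For $U(t)\bV$ the formula follows from stationary phase when $\widehat{V^\pm}\in C_c^\infty(\R\setminus\{0\})$, and in general by density.

If $p>2$, then $Y_t$ is locally bounded uniformly in $t$. So is $\mathfrak a$, being the weak limit of $2Y_te^{-\im t\phi}$. In all cases, then, $f(Y_t)-f(\Re(\mathfrak a\,e^{\im t\phi}))\to0$ in $L^1_{\rm loc}$. Expanding $f(\cos s)$ in its absolutely convergent Fourier series and using the Riemann--Lebesgue lemma, we find
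\[
f(Y_t)e^{-\im t\phi}\rightharpoonup\mathfrak f_1|\mathfrak a|^{p-1}\mathfrak a\ \text{ in }L^1_{\rm loc},\qquad
\mathfrak f_1=\frac1{2\pi}\int_0^{2\pi}|\cos s|^{p+1}ds>0 .
\]
For $\varphi\in C_c^\infty(0,\infty)$ the function $\mathcal I(t)=\int e^{\im t\omega}\,\widehat{u^+}\,\frac{2\Lambda}{\im k}\varphi\,dk$ is bounded. By \eqref{eq:gB},
\[
\dot{\mathcal I}=\int f(u_1)\Psi\,dx,\qquad
\Psi(t,x)=\frac1{\sqrt{2\pi}}\int e^{\im t\omega-\im kx}\varphi\,dk .
\]
Choose a compact interval $I\subset(1,\infty)$ whose interior contains $\nu(\operatorname{supp}\varphi)$. Then $\|\Psi\|_{L^2(y\notin I)}=O(t^{-2})$, and on $I$ we have $t^{1/2}e^{\im t\phi}\Psi(t,ty)\to e^{\im\pi/4}\omega''(k_0)^{-1/2}\varphi(k_0)$ uniformly. Hence
\[
t^{\frac{p-1}2}\dot{\mathcal I}(t)\to
e^{\im\pi/4}\mathfrak f_1\int_I|\mathfrak a|^{p-1}\mathfrak a\;\omega''(k_0)^{-\frac12}\varphi(k_0)\,dy .
\]
For a suitable $\varphi$ the limit is not zero. Since $p\le3$, $\mathcal I$ is then unbounded, a contradiction.

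So the distance from $\bu(t)$ to the translates of $\bQ_{c_+}$ tends to zero. The map $(t,x)\mapsto(-t,-x)$ preserves \eqref{eq:gB}, so Theorem \ref{thm:orb} also holds backward in time. Applying it from arbitrarily late times shows that $\bu(1)$ is a translate of $\bQ_{c_+}$.\qed

\appendix
\section{Persistence of regularity and localization}\label{app}

Let $p\ge3$ and let $\bu$ be a solution bounded in $\cH^1$, with $\bu(1)\in\cH^3$ and $x\bu(1)\in\cH^0$. The generator of $U(t)$ on $\cH^1$ has domain $\cH^3$, and $\bu\mapsto(0,\partial_xf(u_1))^\intercal$ is Lipschitz on bounded subsets of $\cH^1$. In a reflexive space, a solution of such a semilinear equation which starts in the domain of the generator is classical \cite[Proposition 4.3.9]{CH}. Thus $\bu\in C^0_t\cH^3\cap C^1_t\cH^1$.

Let $\phi_n=x/\jb{x/n}$. Its derivatives are bounded uniformly in $n$, so its commutator with the generator is uniformly bounded from $\cH^1$ to $\cH^0$. Also $\|\phi_n\partial_xf(u_1)\|_{H^{-1}}\lesssim\|\phi_nu_1\|_2+\|u_1\|_2$. Duhamel's formula and Gronwall's inequality bound $\phi_n\bu$ in $\cH^0$ on compact time intervals, uniformly in $n$. Hence $x\bu$ is locally bounded in $\cH^0$, and Duhamel's formula for $x\bu$ shows that it is continuous.

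\begin{thebibliography}{99}\small

\bibitem{AB} Y. Aharonov and D. Bohm, Time in the quantum theory and the uncertainty relation for time and energy, Phys. Rev. 122 (1961).

\bibitem{BCDM} J. Bae, S. Cuccagna, D. Del Santo and M. Maeda, The asymptotic stability of the stable solitons of the generalized good Boussinesq equation, arXiv:2610.25939.

\bibitem{Ba} J. E. Barab, Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation, J. Math. Phys. 25 (1984).

\bibitem{BS} J. L. Bona and R. L. Sachs, Global existence of smooth solutions and stability of solitary waves for a generalized Boussinesq equation, Comm. Math. Phys. 118 (1988).

\bibitem{CH} T. Cazenave and A. Haraux, An Introduction to Semilinear Evolution Equations, Oxford University Press, 1998.

\bibitem{CO} Y. Cho and T. Ozawa, On small amplitude solutions to the generalized Boussinesq equations, Discrete Contin. Dyn. Syst. 17 (2007).

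\bibitem{GPR} P. Germain, F. Pusateri and F. Rousset, Asymptotic stability of solitons for mKdV, Adv. Math. 299 (2016).

\bibitem{Gl} R. T. Glassey, On the asymptotic behavior of nonlinear wave equations, Trans. Amer. Math. Soc. 182 (1973).

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry I, J. Funct. Anal. 74 (1987).

\bibitem{HG} B. Harrop-Griffiths, Long time behavior of solutions to the mKdV, Comm. Partial Differential Equations 41 (2016).

\bibitem{HN} N. Hayashi and P. I. Naumkin, Large time asymptotics of solutions to the generalized Korteweg--de Vries equation, J. Funct. Anal. 159 (1998).

\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, Long time solutions for a Burgers--Hilbert equation via a modified energy method, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{IT} M. Ifrim and D. Tataru, Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension, Nonlinearity 28 (2015).

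\bibitem{LW} X. Li and J. Wang, Global dynamics near a standing wave for the generalized Boussinesq equation, arXiv:2612.49895.

\bibitem{LWZ} X. Li, J. Wang and J. Zhang, Global dynamics of even solutions to the generalized Boussinesq equation, arXiv:2609.39356.

\bibitem{Lin} F. Linares, Global existence of small solutions for a generalized Boussinesq equation, J. Differential Equations 106 (1993).

\bibitem{Liu} Y. Liu, Decay and scattering of small solutions of a generalized Boussinesq equation, J. Funct. Anal. 147 (1997).

\bibitem{Mar} Y. Martel, Linear problems related to asymptotic stability of solitons of the generalized KdV equations, SIAM J. Math. Anal. 38 (2006).

\bibitem{MaMe} Y. Martel and F. Merle, Asymptotic stability of solitons of the subcritical gKdV equations revisited, Nonlinearity 18 (2005).

\bibitem{Mau} C. Maul\'en, Asymptotic stability manifolds for solitons in the generalized good Boussinesq equation, arXiv:2102.01151.

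\bibitem{MM} C. Maul\'en and C. Mu\~noz, On asymptotic stability of stable good Boussinesq solitary waves, arXiv:2501.13649.

\bibitem{Miz} T. Mizumachi, Large time asymptotics of solutions around solitary waves to the generalized Korteweg--de Vries equations, SIAM J. Math. Anal. 32 (2001).

\bibitem{PW} R. L. Pego and M. I. Weinstein, Asymptotic stability of solitary waves, Comm. Math. Phys. 164 (1994).

\bibitem{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics III: Scattering Theory, Academic Press, 1979.

\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, Comm. Pure Appl. Math. 38 (1985).

\bibitem{Tao} T. Tao, Scattering for the quartic generalised Korteweg--de Vries equation, J. Differential Equations 232 (2007).

\bibitem{GP} Modified scattering and asymptotic stability of dark solitons for the Gross--Pitaevskii equation, preprint, arXiv:2612.51180.

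\end{thebibliography}

\end{document}
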